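# Nontrivial distance-regular digraphs have girth at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every distance-regular digraph of girth at least 5 is a directed cycle or a coclique extension of one. This lowers the bound 8 of Leonard and Nomura (1993) on the girth of the remaining distance-regular digraphs to the best possible value 4. It also classifies the non-symmetric P-polynomial association schemes with at least five classes.

## 1. Introduction

Digraphs are finite, simple and strongly connected. We write $\partial(x,y)$ for the directed distance and $g$ for the girth, the length of a shortest directed cycle. We assume $g\ge3$. Two vertices are *adjacent* if they are joined by an arc in either direction.

Following Damerell [5], a digraph is *distance-regular* if the number of out-neighbours of $y$ at distance $j$ from $x$ depends only on $j$ and $\partial(x,y)$. These digraphs correspond to the non-symmetric P-polynomial association schemes, and they include Lam's distance-transitive digraphs [8].

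The *coclique extension* $\Gamma[\overline{K_m}]$ replaces each vertex of $\Gamma$ by $m$ independent copies. The extensions $C_g[\overline{K_m}]$ of directed cycles, $m\ge1$, are distance-regular. We call them *trivial*. The basic existence problem is to determine the girths for which nontrivial examples exist.

**Previous results.**

- Doubly regular tournaments give examples of girth 3.
- Enomoto and Mena [6] studied girth 4, and Liebler and Mena [10] constructed an infinite family of that girth.
- Bannai, Cameron and Kahn [1] excluded odd girth $g\ge5$ under the stronger hypothesis of distance-transitivity.
- Leonard and Nomura [9] proved that every nontrivial distance-regular digraph has $g\le8$.

To our knowledge, the last result has remained the best bound, and each of the girths $5,6,7,8$ has remained open. See [4] for further restrictions and [11, 12] for recent accounts.

**Theorem 1.** *Every distance-regular digraph of girth $g\ge5$ is isomorphic to $C_g[\overline{K_m}]$ for some $m\ge1$.*

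Thus nontrivial distance-regular digraphs exist exactly for $g=3$ and $g=4$. Since the diameter is at most $g$ (Section 2), we obtain the following.

**Corollary 2.** *Every non-symmetric P-polynomial association scheme with at least five classes is the distance scheme of some $C_g[\overline{K_m}]$. Every distance-transitive digraph of girth at least 5 is trivial.*

Zeng, Yang and Wang [12] left open whether cases (ii) and (v) of their classification of P-polynomial weakly distance-regular digraphs occur. Both cases require a nontrivial distance-regular digraph of girth 6 or 8, so neither occurs.

**Method.** We start from Jørgensen's normally regular digraphs [7], whose adjacency matrices satisfy
$$AA^{\mathsf T}=kI+\lambda(A+A^{\mathsf T})+\mu(J-I-A-A^{\mathsf T}).$$
His key idea is to study a digraph through $AA^{\mathsf T}$ and the normality of $A$. Common in-neighbours and common out-neighbours are then equinumerous, and the nontrivial eigenvalues lie on a circle.

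A distance-regular digraph of girth 5 and diameter 4 is normally regular. For larger girth the same equation holds with $\mu$ depending on the distance. We use it to bound the number of 4-cliques from below (Section 3) and from above (Section 4). For $g=5$, these bounds and Jørgensen's circle leave fourteen quadratic equations, none with an integer solution (Section 5). For $g\ge6$, the bounds contradict further consequences of normality (Section 6).

The upper bound is a sum of squares over triples of vertices, modelled on the standard proof of the Krein conditions [3]. Clique counts of this kind have been used for strongly regular graphs, for example in [2]. Our proof uses neither the bound $g\le8$ nor a computer.

## 2. Notation and basic identities

We use the following results of Damerell [5]; see also [12, Section 3]. Let $\Gamma$ be distance-regular of girth $g\ge3$.

- The distance relations form a commutative association scheme.
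- If $0<\partial(x,y)<g$, then $\partial(x,y)+\partial(y,x)=g$.
- The diameter is $g-1$ or $g$. In the second case, $\Gamma$ is a coclique extension of a distance-regular digraph of girth $g$ and diameter $g-1$.

A digraph of valency 1 is a directed cycle. It therefore suffices to derive a contradiction from the following.

**Standing assumption.** $\Gamma$ is distance-regular with $n$ vertices, valency $k\ge2$, girth $g\ge5$ and diameter $g-1$.

Let $A_j$ be the distance-$j$ matrix and $k_j$ its row sum, and put $A=A_1$. Indices are read modulo $g$, so $A_j^{\mathsf T}=A_{-j}$ and $k_j=k_{-j}$. Put $\mathcal F=\{3,\dots,g-3\}$, which is empty when $g=5$.

For $\partial(x,y)=j$, let $b_j$ count the out-neighbours of $y$ at distance $j+1$ from $x$, and let $c_j$ count its in-neighbours at distance $j-1$ from $x$. Moving $x$ one step along a shortest path to $y$ shows that $b_j\le b_{j-1}$ and $c_j\ge c_{j-1}$. Since $k_{j+1}/k_j=b_j/c_{j+1}$, the symmetric sequence $k_1,\dots,k_{g-1}$ is log-concave. Hence
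$$k_2\le k_3\le k_j\qquad(j\in\mathcal F).\tag{1}$$

Write
$$A^2=aA+cA_2,\qquad AA^{\mathsf T}=A^{\mathsf T}A=\sum_{j=0}^{g-1}\mu_jA_j.\tag{2}$$
Then $c\ge1$, $\mu_0=k$ and $\mu_j=\mu_{-j}$. Counting transitive triangles gives $\mu_1=a$. Define
$$b=k-a,\qquad \mu=\mu_2,\qquad e=c-2\mu,$$
$$\rho=\frac{\mu}{c},\qquad \phi=1-2\rho=\frac ec,\qquad \psi=1-2\rho^2=\frac{1+2\phi-\phi^2}{2}.$$
Row sums in the first equation of (2) give $ck_2=kb$, so $b>0$. Put $\alpha_j=\mu_jk_j/k$, so that $\alpha_2=\rho b$, and put
$$\beta=\frac1b\sum_{j\in\mathcal F}\alpha_j,\qquad \sigma=\sum_{j\in\mathcal F}\mu_j\alpha_j,\qquad \nu=\max_{j\in\mathcal F}\mu_j.$$
All three are $0$ when $g=5$.

Row sums in the second equation of (2) give $k=1+2a+2\rho b+\beta b$, that is,
$$\beta=\phi-\frac{a+1}{b}.\tag{3}$$
In particular $0\le\beta<\phi$ and $e\ge1$.

By normality, $A^2$ and $AA^{\mathsf T}$ have the same Frobenius norm. Thus $a^2+bc=k+2a^2+2\rho^2bc+\sigma$, or
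$$\psi bc=k+a^2+\sigma.\tag{4}$$

Finally, $\mu_jk_j\le kb\beta=c\beta k_2$ for $j\in\mathcal F$. By (1) and integrality,
$$\nu\le c\beta\,\frac{k_2}{k_3}<e,\qquad \sigma\le\nu\beta b\le(e-1)\beta b.\tag{5}$$

## 3. Lower bounds on the number of 4-cliques

As $\Gamma$ has no directed triangle, four pairwise adjacent vertices form a transitive tournament. Let $nkK$ be the number of these 4-cliques. For an arc $v\to w$, define
$$\mathrm{In}=\{x:x\to v,\ x\to w\},\quad \mathrm{Mid}=\{x:v\to x\to w\},\quad \mathrm{Out}=\{x:v\to x,\ w\to x\}.$$
Each set has size $a$.

Fixing the two positions of $v,w$ in a 4-clique shows that each of the following has average $K$ over all arcs $v\to w$:

- the number of arcs inside In;
- the number of arcs from In to Mid;
- the number of arcs from In to Out;
- the number of arcs from Mid to Out.

In the last three cases, every pair that is not an arc is at distance 2.

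**Lemma 3.** *We have*
$$K\ge a^2-\mu b,\qquad a(a+1)\le2\mu b,\qquad 4K\ge3a^2-bc+2k-4a-1.$$

*Proof.* There are $nk(a^2-K)$ choices of an arc $v\to w$ and a pair $(x,y)\in\mathrm{Mid}\times\mathrm{Out}$ at distance 2. Given $(x,y)$, the vertex $v$ is a common in-neighbour and $x\to w\to y$. So there are at most $nk_2\mu c=nk\mu b$ choices. This proves the first inequality. The second follows because $K\le\binom a2$.

Next count the ordered pairs of distinct non-adjacent vertices in In. For such a pair at distance $j$, the arc $v\to w$ lies among its $\mu_j$ common out-neighbours. Therefore
$$a(a-1)-2K\le\sum_{j=2}^{g-2}\frac{k_j}{k}\binom{\mu_j}{2}=\frac{(bc-k-a^2)-(k-1-2a)}2,$$
where we used (3) and (4). This is the third inequality. ∎

**Lemma 4.** *We have $e\le\mu$, $a\ge1$, and $\mu_j\ge1$ for every $j$.*

The last two assertions are known [9, Lemma 2.1]; we include a proof.

*Proof.* Equation (4) reads
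$$c=1+\frac{a(a+1)}b+\frac{2\mu^2}c+\frac\sigma b.\tag{6}$$
By Lemma 3 and (5), it gives $e-1\le2\mu^2/c+(e-1)\beta$.

If $e\ge2$, then $\beta<e/c$ yields $(e-1)(c-e)<2\mu^2$. As $c-e=2\mu$, we get $e\le\mu$. If $e=1$ and $\mu=0$, then $c=1$, so $a=0$ by (6). Also $\nu=0$ by (5), so $\beta=0$. Then (3) gives $k=1$, which is excluded. Hence $e\le\mu$ in all cases.

Since $2\mu^2/c<\mu$ and $\sigma/b\le e-1$, equation (6) gives $a(a+1)/b>\mu$. Thus $a\ge1$.

The out-neighbourhood of a vertex $x$ induces a subdigraph with all out-degrees equal to $a$, so it contains a directed cycle. Fix $y$ on this cycle. Along the cycle, the distance from $y$ increases by at most one at each step, and it equals $g-1$ at the predecessor of $y$. So every distance occurs between two out-neighbours of $x$, and every $\mu_j$ is positive. ∎

It follows that
$$\tfrac13\le\rho<\tfrac12,\qquad 0<\phi\le\tfrac13,\qquad \tfrac12<\psi\le\tfrac79.$$
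By (3), $b\ge3(a+1)$, so $k\ge4a+3$. Lemma 3 now gives
$$K\ge a^2-\rho bc,\qquad 4K\ge3a^2-bc+2a.\tag{7}$$

## 4. An upper bound on the number of 4-cliques

Put
$$q(\phi)=\frac{69\phi^3+33\phi^2+27\phi-5}{16}.$$
This function is increasing for $\phi\ge0$, with $q(1/5)=0.142<1/6$ and $q(1/3)=23/36<2/3$.

**Proposition 5.** *We have*
$$12aK\le\frac{23}4k^2+\frac32a^3+q(\phi)\,bc^2.\tag{8}$$

*Proof.* Let $\mathbf y=(y_1,y_2,y_3)$ be an ordered triple of vertices, with repetitions allowed. For $0\le i\le3$, let $R_i(\mathbf y)$ count the vertices $x$ such that $y_l\to x$ for exactly $i$ indices $l$ and $x\to y_l$ for the other indices. For real functions on triples, put
$$\langle f,f'\rangle=\frac1{nk}\sum_{\mathbf y}f(\mathbf y)f'(\mathbf y).$$

*Step 1: inner products of the $R_i$.* For an ordered pair $(x,x')$, put
$$F=(AA^{\mathsf T})_{xx'},\qquad M=(A^2)_{xx'},\qquad M'=(A^2)_{x'x}.$$
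By normality, the pair has $F$ common out-neighbours and $F$ common in-neighbours. Hence $nk\langle R_i,R_j\rangle$ is the coefficient of $\xi^i\zeta^j$ in
$$\sum_{x,x'}(F+F\xi\zeta+M\zeta+M'\xi)^3.$$
Since $g\ge5$, we always have $MM'=0$.

Let $S_i=(nk)^{-1}\sum_{x,x'}F^{3-i}M^i$. By (2),
$$S_0=k^2+\Phi+2a^3+2\rho^3bc^2,\qquad S_i=a^3+\rho^{3-i}bc^2\quad(i=1,2,3),$$
where $\Phi=\sum_{j\in\mathcal F}\mu_j^2\alpha_j\le\nu^2\beta b\le\phi^3bc^2$. Extracting coefficients gives
$$\|R_0\|^2=\|R_3\|^2=S_0,\qquad \|R_1\|^2=\|R_2\|^2=3S_0,$$
$$\langle R_0,R_1\rangle=\langle R_2,R_3\rangle=3S_1,\qquad \langle R_1,R_2\rangle=6S_1,$$
$$\langle R_0,R_2\rangle=\langle R_1,R_3\rangle=3S_2,\qquad \langle R_0,R_3\rangle=S_3.$$
For $D=R_0+R_3-R_2$, the terms in $a^3$ cancel:
$$\|D\|^2=5S_0-6S_1-6S_2+2S_3=5(k^2+\Phi)+(2-6\rho-6\rho^2+10\rho^3)bc^2,$$
$$\langle D,R_1\rangle=3S_2-3S_1=3(\rho-\rho^2)bc^2.$$

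*Step 2: a function that detects 4-cliques.* All vertices $x$ counted by $R_1(\mathbf y)$ have $y_l\to x$ for the same index $l$. Otherwise there would be a closed walk $y_l\to x\to y_{l'}\to x'\to y_l$ of length 4. Put $U(\mathbf y)=R_1(\mathbf y)$ if $R_1(\mathbf y)>0$ and the two entries other than $y_l$ are adjacent. Put $U(\mathbf y)=0$ otherwise. Then
$$(R_1/2-U)^2=R_1^2/4.$$

The number $nk\langle U,R_j\rangle/6$ counts the choices of an arc $v\to w$, a vertex $x\in\mathrm{In}$, a vertex $p\to x$, and a vertex $x'$ counted by $R_j(p,v,w)$.

- For $j=0$, we need $x'\in\mathrm{In}$ and $x'\to p\to x$. Each arc $x'\to x$ inside In gives $a$ choices of $p$. Hence $\langle U,R_0\rangle\ge6aK$.
- For $j=3$, we need $x'\in\mathrm{Out}$, and $p$ is a common in-neighbour of $x,x'$. Hence $\langle U,R_3\rangle=6\bigl(aK+\mu(a^2-K)\bigr)$.
- For $j=2$, there is an arc from $x'$ to exactly one of $p,v,w$. The choice $p$ gives the closed walk $x'\to p\to x\to v\to x'$, and the choice $v$ gives $x'\to v\to w\to x'$. Both are impossible. So $x'\in\mathrm{Mid}$, and $p$ is a common in-neighbour of $x,x'$. Hence $\langle U,R_2\rangle=6\bigl(aK+\mu(a^2-K)\bigr)$.

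Therefore $\langle U,D\rangle\ge6aK$.

*Step 3: the sum of squares.* Expanding $\|D+R_1/2-U\|^2\ge0$ gives
$$\begin{aligned}12aK&\le\|D\|^2+\langle D,R_1\rangle+\tfrac34S_0\\&=\tfrac{23}4(k^2+\Phi)+\tfrac32a^3+\left(2-3\rho-9\rho^2+\tfrac{23}2\rho^3\right)bc^2.\end{aligned}$$
With $\rho=(1-\phi)/2$, the last bracket equals $(-23\phi^3+33\phi^2+27\phi-5)/16$. Now use $\Phi\le\phi^3bc^2$. ∎

## 5. Girth five

Suppose $g=5$, and put $t=c/e\ge3$. Since $\beta=\sigma=0$, equations (3) and (6) give $b=t(a+1)$ and $ea=c^2-c-2\mu^2$. The second equation shows that $e\mid2\mu(\mu-1)$, and it can be rewritten as
$$2a=et^2+2c-e-2t.\tag{9}$$
Also $a>c$, because $2a-2c=t(c-2)-e\ge8e-6$.

**Lemma 6.** *We have $e\le7$.*

*Proof.* Suppose $e\ge8$. Then $e+2t\le c/3+c/4<c$, so (9) gives $2a\ge et^2+c$. In particular $a\ge48$, and
$$bc=et^2(a+1)\le(2a-c)(a+1)\le2a^2+2a-ac\le2a^2.$$
By (7), $4K\ge a^2+ac$. Then (8) and $q(\phi)<2/3$ give
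$$\tfrac{23}4k^2\ge3a^3+3a^2c-\tfrac32a^3-\tfrac43a^2c\ge\tfrac32a^2(a+c).$$
On the other hand, $k\le(t+1)(a+1)$ and
$$a+c\ge\tfrac e2(t^2+3t)\ge4(t+1)^2.$$
Thus $23(a+1)^2\ge24a^2$, which is false for $a\ge48$. ∎

By (2), $\Gamma$ is a normally regular digraph with parameters $(n,k,a,\mu)$. Take an eigenvector of $A$ orthogonal to the all-ones vector $\mathbf 1$, with eigenvalue $\theta$. By normality it is an eigenvector of $A^{\mathsf T}$ with eigenvalue $\bar\theta$. With $r=\theta+\bar\theta$, we obtain Jørgensen's circle equation
$$|\theta|^2=k-\mu+(a-\mu)r.$$
Since $\sum_jA_j=J$ and $cA_2=A^2-aA$, we also have
$$c(1+r)+r^2-2|\theta|^2-ar=0.$$
Consequently every eigenvalue of $A+A^{\mathsf T}$ on $\mathbf 1^\perp$ is a root of
$$P(r)=r^2-(3a-2c+e)r-(2k-2c+e).$$

If $P$ were irreducible over $\mathbb Q$, its roots would have equal multiplicities. Then
$$0=\operatorname{tr}(A+A^{\mathsf T})=2k+\tfrac{n-1}2(3a-2c+e),$$
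which is impossible as $a>c$. So $P$ has integer roots. Since $P(0)<0$, one of them is $-u$ with $u>0$.

Put $d=3eu-2c$, and define $H(X)=18e^2P\bigl(-(X+2c)/(3e)\bigr)$. Substituting
$$2ea=c^2+2ce-e^2-2c,\qquad ek=(c+e)a+c,$$
we find
$$H(X)=(9X-42e+8)c^2+(12e^2+6eX-10X)c+2X^2-3e^2X.$$
The integer $d$ is the larger root of this quadratic in $X$. Using $c\ge3e$, we have
$$H(3e)=(8-15e)c^2+30e(e-1)c+18e^2-9e^3\le-(5e+1)c^2<0,$$
$$H(14e/3)=8c^2+\left(40e^2-\tfrac{140}3e\right)c+\tfrac{392}9e^2-14e^3>0.$$
The last inequality is immediate for $e=1$. For $e\ge2$, the term linear in $c$ is at least $16e^2c\ge48e^3$. Hence
$$3e<d<14e/3.$$

Moreover $d\equiv-4\mu\pmod e$. Since $e\mid2\mu(\mu-1)$ and $e\le7$, it follows that $d\equiv0$ or $-4\pmod e$. So either $d=4e$, or $(e,d)$ is one of the seven pairs in the table below.

Regard $H(d)=0$ as a quadratic equation for the integer $c$, and let $\Delta$ be one quarter of its discriminant. Then $\Delta$ must be a square.

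If $d=4e$, then $\Delta=36e^2(7e^2-12e+4)$. For $e=1,\dots,7$, the last factor equals
$$-1,\ 8,\ 31,\ 68,\ 119,\ 184,\ 263,$$
and none of these is a square. The remaining cases are as follows.

| $(e,d)$ | $-H(d)$ | $\Delta$ | strictly between |
|---|---|---|---|
| $(3,11)$ | $19c^2-196c+55$ | $8559$ | $92^2,\ 93^2$ |
| $(5,16)$ | $58c^2-620c+688$ | $56196$ | $237^2,\ 238^2$ |
| $(5,21)$ | $13c^2-720c+693$ | $120591$ | $347^2,\ 348^2$ |
| $(6,20)$ | $64c^2-952c+1360$ | $139536$ | $373^2,\ 374^2$ |
| $(6,26)$ | $10c^2-1108c+1456$ | $292356$ | $540^2,\ 541^2$ |
| $(7,24)$ | $70c^2-1356c+2376$ | $293364$ | $541^2,\ 542^2$ |
| $(7,31)$ | $7c^2-1580c+2635$ | $605655$ | $778^2,\ 779^2$ |

Thus $g=5$ is impossible.

## 6. Girth at least six

Suppose $g\ge6$. By Lemma 4, $\nu\ge1$ and $\beta>0$. By (5), $e\ge2$. Put
$$\eta=\nu/c,\qquad s=b/a.$$
Then $1/c\le\eta$, and (3) gives $0<\beta<\phi-1/s$. We will bound $\eta$ from above and show that the bound is incompatible with (7) and (8).

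**Lemma 7.** *We have*
$$\tfrac97a^2\le bc\le2a^2,\qquad \frac{a^2}{bc}\ge\psi-(1+\phi)\eta.$$

*Proof.* Equation (4) gives $a^2\le\psi bc\le\frac79bc$. By (3), (5) and $e\ge2$,
$$k+\sigma\le b+(e-1)\phi b=bc\left(\phi^2+\frac{1-\phi}c\right)\le bc\,\frac{\phi+\phi^2}2.$$
So (4) yields $a^2/(bc)\ge\frac12+\frac\phi2-\phi^2\ge\frac12$. Finally,
$$k+\sigma\le\nu(k+\beta b)\le\nu(1+\phi)b,$$
which with (4) gives the last assertion. ∎

### 6.1. Further consequences of normality

Put $T(i,j,l)=n^{-1}\operatorname{tr}(A_iA_jA_l)$. This is nonnegative, symmetric in its arguments, and unchanged when all three are negated. It vanishes if $i,j,l\ge0$ and $0<i+j+l<g$. Also
$$A_iA_j=\sum_l\frac{T(i,j,-l)}{k_l}A_l.$$
Since $g\ge6$, we have the following table, which defines $a_2$, $\gamma$ and $\delta_j$.

| $j$ | $0$ | $1$ | $2$ | $j\in\mathcal F$ | $-2$ | $-1$ |
|---|---|---|---|---|---|---|
| $T(1,2,j)/k_2$ | $0$ | $0$ | $0$ | $b_2$ if $j=g-3$, otherwise $0$ | $a_2$ | $\mu$ |
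| $T(1,-2,j)/k_2$ | $0$ | $c$ | $a_2$ | $\delta_j$ | $\gamma$ | $\mu$ |

Put $\delta=\sum_{j\in\mathcal F}\delta_j$, $h=c+\gamma$ and $W=b_2+\delta$. Both rows sum to $k$, so
$$b_2-\delta=h,\qquad W=2(k-\mu-a_2)-h.\tag{10}$$

By commutativity, $AA_2$ and $AA_2^{\mathsf T}$ have the same Frobenius norm. By the table, this says
$$\frac{b_2^2}{k_3}-\sum_{j\in\mathcal F}\frac{\delta_j^2}{k_j}=\frac{c^2}k+\frac{\gamma^2}{k_2}=\frac{bc+\gamma^2}{k_2}.$$
By (1), the left side is at least $(b_2^2-\delta^2)/k_3=hW/k_3$. Since $\eta\le\beta k_2/k_3$ by (5), we obtain
$$\eta hW\le\beta(bc+\gamma^2).\tag{11}$$

Expanding $A^2A^{\mathsf T}=A(AA^{\mathsf T})$ by (2) gives
$$cA_2A^{\mathsf T}=kA+aA^2+\sum_{j=2}^{g-2}\mu_jAA_j.$$
Multiply by $A_2$, respectively $A_{-2}$, and take traces. This gives
$$\gamma=\rho a_2+N_1,\qquad(1-\rho)a_2=a+\rho\gamma+N_2,\tag{12}$$
where $N_1=\mu_3b_2/c$ and $N_2=\sum_{j\in\mathcal F}\mu_j\delta_j/c$. These numbers are nonnegative, and their sum $N$ satisfies $N\le\eta W$.

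**Lemma 8.** *The number $z=\gamma/a$ satisfies*
$$z_0:=\frac{\rho}{1-\rho-\rho^2}\le z\le2.$$

*Proof.* Eliminating $a_2$ from (12) gives
$$(1-\rho-\rho^2)\gamma=\rho a+(1-\rho)N_1+\rho N_2.$$
This proves the lower bound.

Suppose $\gamma>2a$. Then $bc<\gamma^2/2$ by Lemma 7, so (11) gives $N\le\frac32\phi\gamma$. The displayed equation now implies
$$1-\rho-\rho^2<\tfrac12\rho+\tfrac32(1-\rho)(1-2\rho).$$
This says $(4\rho-1)(2\rho-1)>0$, which is false for $\frac13\le\rho<\frac12$. ∎

**Lemma 9.** *We have*
$$\eta(s+\Theta)\le\frac\phi2\left(z+\frac1{\psi z}\right),\quad\text{where}\quad\Theta=1-z-\frac4{7z}+\frac{zs/2+9/7}{\phi s-1}.\tag{13}$$

*Proof.* Adding the equations (12) gives $\phi a_2=a+N-(1-\rho)\gamma$. Substitute this into (10), and then use (4) and (3):
$$\phi W+2N=h+2(\phi k-a-\psi c)=h+2\beta k-2\sigma/b.$$
Since $N\le\eta W$ and $\sigma/b\le\nu\beta$, it follows that
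$$h+2\beta(k-\nu)\le(\phi+2\eta)W.$$
Multiply by $\eta h/\beta$ and apply (11). Using $kh-bc-\gamma^2=ac+\gamma(k-\gamma)$, we get
$$\eta\left(\frac{h^2}\beta+2\gamma(k-\gamma)+2ac-2\nu h\right)\le\phi(bc+\gamma^2).$$
As $\nu\le c/3$ and $\gamma\le2a$, we have $2\nu h\le c^2/\beta+2ac$. Hence
$$\eta\gamma\left(\frac{\gamma+2c}\beta+2(k-\gamma)\right)\le\phi(bc+\gamma^2).\tag{14}$$

Lemma 7 gives $\psi bc\le a^2+2(1+\phi)\eta a^2$. Also $2\phi(1+\phi)/\psi\le8/7$, since this is equivalent to $9\phi^2+3\phi\le2$. Thus
$$\phi bc\le\frac{\phi a^2}\psi+\frac87\eta a^2.$$
Insert this into (14) and divide by $2a\gamma$. The result follows because
$$\frac{\gamma+2c}{2a\beta}\ge\frac{zs/2+bc/a^2}{\phi s-1}\ge\frac{zs/2+9/7}{\phi s-1}.\qquad∎$$

For fixed $s$, the expression $\Theta$ is decreasing in $\phi$ on $1/s<\phi\le1/3$. It is increasing in $z$, as its derivative is at least $-1+1/(2\phi)>0$.

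### 6.2. The contradiction

Divide (8) by $abc$. We have $k^2/(ab)=s+2+1/s$, $1/c\le\eta$, and $c/a\le2/s\le2\phi$. Therefore
$$\frac{12K-\frac32a^2}{bc}\le\frac{23}4\eta\left(s+2+\frac1s\right)+2\phi\max\{q(\phi),0\}.\tag{15}$$

**Case 1: $0<\phi\le1/5$.** Here $s>5$ and $\rho\ge2/5$, so $10/11\le z\le2$. By monotonicity of $\Theta$ and convexity of $z+2/z$,
$$\Theta\ge\frac1{11}-\frac{22}{35}+\frac{25s/11+45/7}{s-5}\ge1.7+\frac{17}{s-5},\qquad z+\frac1{\psi z}\le z+\frac2z\le3.11.$$

By the second bound in (7) and Lemma 7, the left side of (15) is at least $\frac{15}2\psi-3-9\eta$. Since $2+\frac15+\frac{36}{23}<3.8$ and $q(\phi)<\frac16$, we obtain
$$\tfrac{15}2\psi-3\le\tfrac{23}4\eta(s+3.8)+\tfrac13\phi.$$
By the arithmetic–geometric mean inequality,
$$1.1(s+\Theta)-s\ge2.37+\frac{s-5}{10}+\frac{18.7}{s-5}>3.8.$$
So (13) gives
$$\tfrac{15}2\psi-3\le\left(\tfrac{23}4\cdot1.1\cdot\tfrac{3.11}2+\tfrac13\right)\phi\le10.2\,\phi.$$
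Substituting for $\psi$ yields $0.75\le2.7\phi+3.75\phi^2\le0.69$, a contradiction.

**Case 2: $1/5\le\phi\le1/3$.** Here $s>3$ and $1/3\le\rho\le2/5$, so $z\ge3/5$. Hence
$$\Theta\ge\frac25-\frac{20}{21}+\frac{9s/10+27/7}{s-3}\ge\frac13+\frac{13}{2(s-3)}.$$

We claim that $z+1/(\psi z)\le11/4$. By convexity it suffices to check $z=2$ and $z=z_0$. At $z=2$, use $\psi\ge17/25$. At $z=z_0$, note that $\psi z_0\ge7\rho/5$, which is equivalent to $(3\rho-1)(\rho-2)\le0$. So
$$z_0+\frac1{\psi z_0}\le\frac\rho{1-\rho-\rho^2}+\frac5{7\rho}.$$
The right side is convex on $[1/3,2/5]$, since its first term is a power series with nonnegative coefficients. Its endpoint values are $96/35$ and $415/154$, both less than $11/4$. This proves the claim.

By the first bound in (7) and Lemma 7, the left side of (15) is at least $\frac{21}2\psi-12\rho-14\eta$. Since $2+\frac{56}{23}<\frac{40}9$ and $q(\phi)>0$, we obtain
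$$\tfrac{21}2\psi-12\rho\le\tfrac{23}4\eta\left(s+\tfrac1s+\tfrac{40}9\right)+2\phi q(\phi).$$
Moreover,
$$\frac43(s+\Theta)-s-\frac1s\ge\frac{13}9+\frac{s-3}3+\frac{23}{3(s-3)}\ge\frac{13}9+\frac{2\sqrt{23}}3>\frac{40}9.$$
So (13) and the claim give
$$\tfrac{21}2\psi-12\rho\le\tfrac{253}{24}\phi+2\phi q(\phi).$$
Equivalently, $f(\phi)\le0$, where
$$f(\phi)=-\frac34+\frac{143}{24}\phi-\frac{21}4\phi^2-2\phi q(\phi).$$
But $f$ is concave for $\phi\ge0$, while $f(1/5)>0.17$ and $f(1/3)>0.22$. Thus $f$ is positive on $[1/5,1/3]$, a contradiction.

This excludes every $g\ge6$. Together with Section 5 it refutes the standing assumption, and Theorem 1 follows. ∎
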